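\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{step}{Step}

\title{Asymmetric stable matching is imperfect in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In asymmetric stable matching, the points of a Poisson process in $\R^d$ are colored red or blue and are paired off in order of increasing distance, with blue--blue pairs forbidden. Holroyd, Martin, and Peres asked whether every point can be matched when blue is rare. We prove that this never happens: in every dimension, and for every positive density of blue points, a positive density of them stay unmatched. The proof treats blue points like the clustered blockades of ballistic annihilation. We deduce that the matching distance of a red point has tail $e^{-\Theta(t^d)}$, and we settle an open problem about the game of fussy friendly frogs.
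\end{abstract}

\maketitle

\section{Introduction}

\emph{Stable matching} pairs off the points of a Poisson process in $\R^d$ so that no two points are closer to each other than to their partners. The notion is due to Gale and Shapley \cite{GS}, and the Poisson version was studied by Holroyd, Pemantle, Peres, and Schramm \cite{HPPS}. It can be viewed as an annihilating particle system in which two points at distance $t$ are removed together at time $t$, provided both are still present.

Two rules are well understood as far as survival is concerned. If any two points may be matched, then every point is matched. The distance $X$ from a typical point to its partner satisfies $\P(X>t)\le Ct^{-d}$ and $\E X^d=\infty$ \cite[Theorem 5]{HPPS}. If there are two colors and only opposite colors may be matched, then the points left over are just the surplus of the more common color.

Holroyd, Martin, and Peres \cite{HMP} considered a rule between these two. Each point is blue with probability $p$ and red otherwise. Red--red and red--blue pairs are allowed, and blue--blue pairs are not. When $p>1/2$ there are too few red points to match all of the blue ones. When $p$ is small there is no such shortage, and they asked whether there is any $p>0$ for which all points are matched. Deijfen, Holroyd, and Martin \cite[Section 3.3]{DHM} posed the same problem in terms of a game. It is also a basic case of the question of Amir, Angel, and Holroyd \cite{AAH} as to which pairing rules admit a perfect stable matching.

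Two partial answers were given in \cite{HMP}. For fixed $p$, the density of unmatched blue points tends to $pe^{-(1-p)/p}$ as $d\to\infty$, so it is positive once $d\ge d_0(p)$. For a hierarchical metric, there are unmatched points for all $p$. We know of no published result that decides the question for small $p$ in any given Euclidean space. One difficulty is that the advantage of being blue is marginal, and becomes visible only after many length scales. Another is that deleting or recoloring one point can rearrange the matching along an infinite path, so there is no evident monotonicity.

Our approach comes from ballistic annihilation, where moving particles destroy each other and also destroy stationary \emph{blockades}. Like blue points, blockades do not react with one another. Junge, Ortiz San Miguel, Reeves, and Rivera S\'anchez \cite{JORR} found that blockades survive more easily when they come in clusters of fluctuating size. The critical density is $((m+1)^2+\sigma^2)^{-1}$ for cluster sizes with mean $m$ and variance $\sigma^2$, and it vanishes if the variance is infinite. No clusters are planted in stable matching. However, at time $t$ a group of blue points of diameter about $t$ acts as a cluster, and such a group can be made at any scale by recoloring boundedly many points. We use this to answer the question of \cite{HMP} in all dimensions.

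\subsection{Notation}

Fix $d\ge1$ and $p\in(0,1)$. Let $\Pi$ be a Poisson process of intensity one on $\R^d$ whose points are independently blue with probability $p$ and red otherwise. We write $B(x,r)$ for the open Euclidean ball and $B_r=B(0,r)$.

A \emph{configuration} $\omega$ is a locally finite set of colored points in which distinct pairs have distinct lengths and there is no \emph{descending chain}, that is, no infinite sequence $(x_i)$ with $|x_i-x_{i+1}|$ strictly decreasing. Almost surely $\Pi$ is a configuration \cite{HM}, also after a point is added at a fixed location. Deleting or recoloring points of a configuration gives a configuration.

Two points are \emph{compatible} unless both are blue. Let $t\in(0,\infty]$, and let $m$ be a set of disjoint compatible pairs, each shorter than $t$. Write $m(x)$ for the length of the pair containing $x$, or $\infty$ if there is none. We call $m$ \emph{$t$-stable} if no two compatible points $x,y$ satisfy
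\[
|x-y|<\min\{m(x),m(y),t\}.
\]
The \emph{stable matching} is the unique $\infty$-stable matching (see Fact~\ref{fact:basic}). The \emph{lifetime} $\ell(x)$ is the distance from $x$ to its partner in the stable matching, with $\ell(x)=\infty$ if $x$ is unmatched. Set
\begin{align*}
\M_t&=\text{the matched pairs shorter than $t$, with the colors of their points},\\
\omega_t&=\{x\in\omega\colon \ell(x)\ge t\}.
\end{align*}
The points of $\omega_t$ are \emph{alive at time $t$}. Let $\beta(t)$ and $\rho(t)$ be the intensities of the blue and red points of $\Pi_t$. The density of unmatched blue points is
\[
\theta=\theta(d,p):=\beta(\infty).
\]

A point $y$ with $|y|<\ell(y)$ would prefer the origin to its partner. We call it a \emph{suitor}, and define the events
\[
E_t=\{\text{there is no suitor in $B_t$}\},\qquad
F_t=\{\text{there is no red suitor in $B_t$}\}.
\]

\subsection{Results}

The main theorem says that there is no phase in which the matching is perfect.

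\begin{theorem}\label{thm:main}
For all $d\ge1$ and $p\in(0,1)$ we have $\theta(d,p)>0$. In particular, almost surely infinitely many blue points are unmatched.
\end{theorem}

Any positive density of blue points therefore destroys the power law that holds at $p=0$. Let $X$ be the lifetime of a typical red point, that is, of a red point added to $\Pi$ at the origin.

\begin{theorem}\label{thm:tail}
For all $d\ge1$ and $p\in(0,1)$ there are $c,C\in(0,\infty)$ such that
\[
e^{-Ct^d}\le\P(X\ge t)\le Ce^{-ct^d}\qquad\text{for all }t>0.
\]
\end{theorem}

We record two consequences. The first concerns \emph{fussy friendly frogs} \cite{DHM}, described here with our colors. Alice places a frog on a point of $\Pi$, and Bob places a second frog on another point. They then take turns, starting with Alice, moving either frog so that the distance between the frogs strictly decreases. The frogs must always occupy two distinct points that are not both blue, and a player who cannot move loses. The open problem in \cite[Section 3.3]{DHM} asks whether Bob wins with positive probability for some dimension and intensities. He does not.

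\begin{corollary}\label{cor:frogs}
For all $d\ge1$ and $p\in(0,1)$, almost surely Alice has a winning strategy in fussy friendly frogs.
\end{corollary}

The second concerns the symmetric model of \cite{HMP}. There the colors $1,\dots,n$ have probabilities $p_1,\dots,p_n$, and two points are compatible if and only if their colors differ.

\begin{corollary}\label{cor:sym}
For all $d\ge1$ and $p\in(0,1)$ there is $\delta>0$ such that, in the symmetric model with $p_1=p$ and $p_2,\dots,p_n\le\delta$, a positive density of the points of color $1$ are unmatched.
\end{corollary}

\subsection{Discussion}

The mean-field equations behind the high-dimensional result of \cite{HMP} suggest what should be proved. With the volume of $B_t$ as the time variable, they read $\rho'=-\rho(\rho+\beta)$ and $\beta'=-\rho\beta$. Thus $\beta/\rho$ increases by a small amount each time $t$ doubles, and blue points eventually outnumber red ones. Proposition~\ref{prop:gain} is a rigorous version of this gain. Its proof needs no approximation by a tree, and no bound on how far a perturbation of the matching can travel.

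The exact recursion of \cite{JORR} has no analogue for $d\ge2$, since a blockade does not cut space in two. Three other parts of that work do carry over. The first is that large clusters outlast their surroundings. The second is the use of mass transport to compare the particles on the two sides of a reaction. The third is that each particle entering from outside does at most one unit of damage, which underlies the superadditivity of the count of blockades minus moving particles. The last two were developed in \cite{JL,BJLRR}, and the resulting finite-size criterion for survival goes back to \cite{HST}. Our version of the damage bound is Lemma~\ref{lem:one}, a standard alternating-path argument. It keeps our clusters alive in Lemma~\ref{lem:void}, and it gives the superadditive estimate in Section~\ref{sec:tail}.

From \cite{HPPS} we take the packing bound for surviving red points and the deletion argument that ends the proof of Theorem~\ref{thm:main}. Showing that a pattern occurs at many scales, and then modifying one occurrence, is in the spirit of Kesten's pattern theorem \cite{Kes}. The peaks in Section~\ref{sec:voids} are selected as in Ekeland's variational principle \cite{Eke}.

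\subsection{Proof Overview}

By mass transport, it suffices to find one time $t$ with $\beta(t)>\rho(t)$. Since $\beta(t)=p\P(F_t)$ and $\rho(t)=(1-p)\P(E_t)$, we want to show that $F_t$ is much more likely than $E_t$. Section~\ref{sec:switch} sets up this reduction and the rules for modifying a configuration.

Given a configuration in $E_t$ and a scale $s$, we try to produce one in $F_t$ whose only suitor is a blue point at distance about $10s$. We pick two long-lived red points in prescribed places, delete the other long-lived points nearby, and color one of the two blue. The two points are then matched together, and the rest of the matching is unaffected. Different scales give disjoint events. So $\P(F_t)/\P(E_t)$ is at least of order $\log t$, provided that the modification is available at bounded cost at a positive fraction of the dyadic scales. This is Section~\ref{sec:proof}.

Section~\ref{sec:good} verifies the proviso under the rare event $E_t$. Two things can go wrong. The deleted points may have had a large volume of possible locations, which makes deleting them expensive. Or the red points that we need may be missing. In either case there are many ways to create long-lived blue points near the origin, whereas $E_t$ permits only boundedly many at each scale. Each obstruction is therefore unlikely given the earlier history of the process. The bounds multiply over scales, and their product is much smaller than $t^{-d-1}$. If $\P(E_t)$ is itself eventually smaller than $t^{-d-1}$, survival follows directly.

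Section~\ref{sec:tail} derives Theorem~\ref{thm:tail} and the corollaries.

\subsection{Further Questions}

Our argument gives no useful lower bound on $\theta$. How fast does $\theta(d,p)$ vanish as $p\to0$ in a fixed dimension? We also do not know whether $\theta$ is monotone in $p$.

In the symmetric model with $d\ge2$, does a color that is strictly more likely than each of the others always have unmatched points? Our proof relies on the fact that surviving red points are far apart, which fails for that model.

\section{Modifying a configuration}\label{sec:switch}

We begin with the modifications whose effect on the matching is known exactly.

\begin{fact}\label{fact:basic}
Let $\omega$ be a configuration and $t\in(0,\infty]$.
\begin{enumerate}[label=(\alph*)]
\item There is a unique stable matching, and $\M_t$ is the unique $t$-stable matching.
\item If some pairs of $\M_t$ and some points of $\omega_t$ are deleted, then the remaining pairs of $\M_t$ form the $t$-stable matching of the remaining points.
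\item Recoloring points of $\omega_t$ blue does not change $\M_t$.
\item A red point added at the origin is alive at time $t$ if and only if $\omega\in E_t$. A blue one is alive at time $t$ if and only if $\omega\in F_t$.
\end{enumerate}
\end{fact}

\begin{proof}
A set $m$ of compatible pairs shorter than $t$ is a $t$-stable matching exactly when it obeys the following rule: a compatible pair $e$ shorter than $t$ belongs to $m$ if and only if no shorter pair of $m$ shares a point with $e$. This recursion is well founded. Indeed, consider an infinite sequence of pairs of decreasing length, each sharing a point with the next. By local finiteness each point lies in finitely many of them, so the successive distinct shared points would form a descending chain. The recursion thus has a unique solution, which gives (a).

In (b) and (c), the stated matching is still $t$-stable. For (d), if $E_t$ holds, then $\M_t$ is still $t$-stable after the red point is added. Conversely, if the added point is alive at time $t$, then $\M_t$ is unchanged by (b), and stability gives $E_t$. The blue case is the same.
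\end{proof}

By (d) and the Palm description of the Poisson process,
\begin{equation}\label{eq:palm}
\beta(t)=p\P(F_t),\qquad \rho(t)=(1-p)\P(E_t),\qquad \P(X\ge t)=\P(E_t).
\end{equation}

\begin{lemma}\label{lem:pack}
Let $r\ge s>0$. The red points of $\omega_s$ are at distance at least $s$ from each other, so a ball of radius $r$ contains at most $(3r/s)^d$ of them. If $\omega\in E_r$, then $|\omega_s\cap B_r|\le 2(6r/s)^d$.
\end{lemma}

\begin{proof}
The separation follows from stability, and the count from comparing volumes. On $E_r$, each $y\in\omega_s\cap B_r$ has $\ell(y)\le|y|<r$. So $y$ belongs to a matched pair that lies in $B_{2r}$ and contains a red point of $\omega_s$.
\end{proof}

\begin{lemma}\label{lem:one}
If the configuration $\omega'$ is obtained by adding $n$ points to $\omega$, then $|\omega_t\,\triangle\,\omega'_t|\le n$ for every $t$.
\end{lemma}

\begin{proof}
It suffices to add one point $x$. Let $m$ and $m'$ be the two $t$-stable matchings. Suppose that $z\ne x$ is matched in exactly one of them, to $z_1$. Unless $z_1=x$, stability of the other matching forces $z_1$ to have a closer partner $z_2$ there. Unless $z_2=x$, stability of the first matching forces $z_2$ to have a still closer partner there, and so on. There is no descending chain, so this alternating path reaches $x$.

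The graph $m\cup m'$ has maximum degree two, and $z$ and $x$ have degree one. They are therefore the two ends of a component. Hence there is at most one such $z$, and there is none if $x$ is unmatched in $m'$.
\end{proof}

The mass transport principle \cite[Lemma 8]{HPPS} states that, under a translation-invariant rule for sending mass, the expected mass sent from a unit cube equals the expected mass received by it.

\begin{proposition}\label{prop:mtp}
For every finite $t$ we have $\theta\ge\beta(t)-\rho(t)$.
\end{proposition}

\begin{proof}
Let each blue point with $t\le\ell(x)<\infty$ send unit mass to its partner. The mass sent per unit volume is $\beta(t)-\theta$. Only red points of $\Pi_t$ receive mass, and each receives at most one unit.
\end{proof}

Finally, we need the cost of a modification. Let $\nu$ be the intensity measure of the colored process, so that $\nu$ projects to Lebesgue measure. The multivariate Mecke formula \cite[Theorem 4.4]{LP} says that for measurable $f\ge0$,
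\begin{equation}\label{eq:mecke}
\E\sum_{\xi\subset\Pi\text{ finite}}f(\Pi\setminus\xi,\xi)
=\sum_{n\ge0}\frac1{n!}\int\E f(\Pi,\{x_1,\dots,x_n\})\,\nu(dx_1)\cdots\nu(dx_n).
\end{equation}
Write $\omega^\alpha$ for $\omega$ with the points of $\alpha$ recolored blue. Below, $\alpha$ runs over finite sets of points of the stated color, and enters $f$ only through their locations. Applying \eqref{eq:mecke} to both sides gives
\begin{equation}\label{eq:recolor}
\E\sum_{\alpha\subset\Pi\text{ red}}f(\Pi^\alpha,\alpha)
=\E\sum_{\alpha\subset\Pi\text{ blue}}\Big(\frac{1-p}{p}\Big)^{|\alpha|}f(\Pi,\alpha).
\end{equation}
So recoloring at most $n$ points costs a factor of at most $p^{-n}$.

\section{Good scales}\label{sec:good}

Here we show that, on $E_t$, the surroundings of the origin are regular at many scales. Define
\[
W_s=\R^d\setminus\bigcup_{y\text{ red},\ \ell(y)<s}B(y,\ell(y)),
\qquad
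V(s,r)=\operatorname{Leb}\big(W_s\cap(B_r\setminus B_s)\big).
\]
The set $W_s$ is a function of $\M_s$, and stability gives $\omega_s\subset W_s$.

Fix a unit vector $e_1$ and parameters $\eta\in(0,1)$ and $L<\infty$. For an integer $j$, put $s=2^{j-8}$. We say that the scale $j$ is \emph{good} if
\begin{enumerate}[label=(\roman*)]
\item each of $B(10se_1,s)$ and $B(30se_1,s)$ contains a red point of $\omega_{\eta s}$, and
\item $V(\eta s,120s)\le L$.
\end{enumerate}

\begin{proposition}\label{prop:good}
There are $\eta$ and $L$, depending only on $d$ and $p$, such that for all large integers $J$, with $t=2^J$,
\[
\P\big(E_t\cap\{\text{fewer than $J/4$ of the scales $j\in(J/2,J]$ are good}\}\big)\le2t^{-d-2}.
\]
\end{proposition}

The history up to time $s$ will be represented by the class $\A_s$ of events that are the intersection of $E_s$ with an event determined by $\M_s$.

\begin{fact}\label{fact:A}
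The following hold.
\begin{enumerate}[label=(\alph*)]
\item $\A_s$ is closed under intersection. If $A\in\A_s$ and $s\le s'$, then $A\cap E_{s'}\in\A_{s'}$.
\item On $E_s$, the locations, colors, and lifetimes of all points in $B_s$ are determined by $\M_s$.
\item If $\omega\in A\in\A_s$, then any configuration that has the same $\M_s$, and has no point in $B_s$ alive at time $s$, is also in $A$. In particular, $\omega^\alpha\in A$ for $\alpha\subset\omega_s$.
\end{enumerate}
\end{fact}

\begin{proof}
The event $E_s$ says that no point of $\M_s$ is a suitor and that $\omega_s\cap B_s=\emptyset$. This gives (b) and, with Fact~\ref{fact:basic}(c), also (c). For (a), note that $E_{s'}\subset E_s$ and that $\M_s$ is a function of $\M_{s'}$.
\end{proof}

\subsection{Holes}

We first deal with condition (ii). A large vacant set offers many places for an additional blue point.

\begin{lemma}\label{lem:hole}
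Let $r\ge s>0$ and $N=2(12r/s)^d$. For every $A\in\A_s$,
\[
\E[V(s,r);\,A\cap E_{2r}]\le(N+1)2^Np^{-N-1}\,\P(A).
\]
\end{lemma}

\begin{proof}
Take $\omega\in A\cap E_{2r}$ and $x\in W_s\cap(B_r\setminus B_s)$. By Lemma~\ref{lem:pack}, $|\omega_s\cap B_{2r}|\le N$. Let $\alpha$ be the set of red points of $\omega_s\cap B_{2r}$, and let $\omega'$ be $\omega^\alpha$ with a blue point added at $x$.

Every red point $y$ of $\omega'$ either has $\ell(y)<s$, in which case $|x-y|\ge\ell(y)$, or lies outside $B_{2r}$, in which case $|x-y|>s$. So $\M_s$ is $t$-stable for $\omega'$ with $t=s$. It follows that $\omega'\in A$, and that $\omega'_s\cap B_{2r}$ has at most $N+1$ points and contains $\alpha$ and $x$.

Let $f(\omega',\alpha,x)$ indicate that $\omega'\in A$, that $|\omega'_s\cap B_{2r}|\le N+1$, and that $\alpha$ and $\{x\}$ are disjoint subsets of $\omega'_s\cap B_{2r}$. By \eqref{eq:recolor} and the one-point case of \eqref{eq:mecke}, with $x$ blue,
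\begin{align*}
\E[V(s,r);\,A\cap E_{2r}]
&\le\E\sum_{\alpha\subset\Pi\text{ red}}\int f(\Pi^\alpha\cup\{x\},\alpha,x)\,dx\\
&\le p^{-N-1}\,\E\sum_{x\in\Pi\text{ blue}}\ \sum_{\alpha\subset\Pi\text{ blue}}f(\Pi,\alpha,x).
\end{align*}
The double sum is at most $(N+1)2^N$, and it vanishes off $A$.
\end{proof}

\subsection{Voids}\label{sec:voids}

We turn to condition (i). Set
\[
q=4(d+3),\qquad k=2q+2,
\]
and fix an integer $R=1+6m\ge7$ so large that
\begin{equation}\label{eq:R}
\Big(1+\frac1{2k}\Big)^m>(3R)^d.
\end{equation}
These constants depend only on $d$. In this subsection, $\eta\le1/(100R)$, $s>0$, and $|z|\le30s$.

Call $B(z,s)$ \emph{void} if it contains no red point of $\omega_{\eta s}$. A \emph{peak} of a void ball is a red point $g\in B(z,s/4)$ with $\ell(g)\ge1$ such that
\begin{equation}\label{eq:peak}
\ell(y)\le\ell(g)+|y-g|/R\qquad\text{for all red }y\in B(z,s).
\end{equation}
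Its \emph{class} is the power of two $\sigma$ with $\sigma\le\ell(g)<2\sigma$. Thus $1\le\sigma<\eta s$.

\begin{lemma}\label{lem:peaks}
Suppose that $B(z,s)$ is void and that $B(z,s/8)$ contains at least $4(6R)^d\eta^{1/2}s^d$ red points of $\omega_1$. Then for some $\sigma$ there are at least $(s/\sigma)^{1/2}$ peaks of class $\sigma$.
\end{lemma}

\begin{proof}
Let $x$ be a red point of $\omega_1\cap B(z,s/8)$, and let $g$ maximize $\ell(y)-|y-x|/R$ over red $y\in B(z,s)$. The triangle inequality gives \eqref{eq:peak}. Comparison with $y=x$ gives $\ell(g)\ge1$ and $|g-x|<R\ell(g)<s/100$. So $g$ is a peak, and $x\in B(g,2R\sigma)$, where $\sigma$ is its class.

By Lemma~\ref{lem:pack}, a peak of class $\sigma$ arises in this way from at most $(6R\sigma)^d$ points $x$. If the conclusion failed, the number of points $x$ would be at most
\[
\sum_{\sigma<\eta s}(6R\sigma)^d(s/\sigma)^{1/2}
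\le(6R)^ds^d\sum_{\sigma<\eta s}(\sigma/s)^{1/2}<4(6R)^d\eta^{1/2}s^d,
\]
where $\sigma$ runs over powers of two.
\end{proof}

Let $G(z,s,\sigma)$ be the event that $E_{256s}$ holds and that $B(z,s)$ is void with at least $(s/\sigma)^{1/2}$ peaks of class $\sigma$.

\begin{lemma}\label{lem:void}
There is a constant $C_1$, depending on $d$ and $p$ but not on $\eta$, such that for all powers of two $\sigma\in[1,\eta s)$ and all $A\in\A_\sigma$,
\[
\P(A\cap G(z,s,\sigma))\le C_1(s/\sigma)^{-q-1}\,\P(A).
\]
\end{lemma}

\begin{proof}
We build blue clusters at $k$ of the peaks, and show that their locations can be read from the resulting configuration. Fix $\omega\in A\cap G(z,s,\sigma)$. Throughout, $\ell$ denotes lifetimes in $\omega$, and the constants $N_0,N_1,N_2$ depend only on $d$.

We make two observations first. A point of $\omega_{\eta s}\cap B(z,s/2)$ is matched, because $E_{256s}$ holds. Since the ball is void, this point is blue and its partner lies outside $B(z,s)$. So it belongs to $\omega_{s/2}\cap B_{31s}$, and Lemma~\ref{lem:pack} gives
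\begin{equation}\label{eq:N0}
|\omega_{\eta s}\cap B(z,s/2)|\le N_0:=2\cdot372^d.
\end{equation}
Next, let $g$ be a peak of class $\sigma$, let $w\in B(g,a\sigma)$, and let $y\in B(z,s)$ be red with $|y-w|\le\ell(y)$. By \eqref{eq:peak} we have $|y-g|<(a+2)\sigma+|y-g|/R$, that is,
\begin{equation}\label{eq:reach}
|y-g|<\frac{R}{R-1}(a+2)\sigma.
\end{equation}
Note also that $B(g,3R\sigma)\subset B(z,s/2)$.

\begin{step}\label{step:cluster}
For each peak $g$ of class $\sigma$ there are disjoint sets $\C(g)$ and $\partial(g)$ of pairs in $\M_{\eta s}\setminus\M_\sigma$, called its cluster and its rim, with these properties.
\begin{enumerate}[label=(\alph*)]
\item The pairs of $\C(g)$ lie in $B(g,R\sigma)$, and $1\le|\C(g)|\le N_1:=(3R)^d$.
\item $|\partial(g)|\le|\C(g)|/(2k)$.
\item If $x$ is a point of the cluster and $y$ is red with $|x-y|<\min\{\ell(y),\eta s\}$, then $y$ is a point of the cluster or of the rim.
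\end{enumerate}
\end{step}

For $1\le r\le R$, let $\C_r$ be the set of matched pairs that have length at least $\sigma$ and contain a red point of $B(g,r\sigma)$. These pairs are shorter than $\eta s$ because the ball is void. They are shorter than $3\sigma$ by \eqref{eq:peak}, so they lie in $B(g,(r+3)\sigma)$. The pair containing $g$ is in $\C_1$, and $|\C_R|\le(3R)^d$ by Lemma~\ref{lem:pack}. By \eqref{eq:R}, there is a least $r\in\{1,7,\dots,R-6\}$ with
\[
|\C_{r+6}|\le\Big(1+\frac1{2k}\Big)|\C_r|.
\]
Put $\C(g)=\C_r$ and $\partial(g)=\C_{r+6}\setminus\C_r$. Then (a) and (b) hold.

In (c), we have $y\in B(z,s)$ because $|x-y|<\eta s$. We have $\ell(y)\ge\sigma$ because $x\in\omega_\sigma\subset W_\sigma$. Now \eqref{eq:reach} with $a=r+3$ gives $|y-g|<(r+6)\sigma$, since $r+5\le R-1$. So the pair containing $y$ is in $\C_{r+6}$.

\medskip

A \emph{move} is an ordered $k$-tuple $(g_1,\dots,g_k)$ of peaks of class $\sigma$, with repetitions allowed, whose clusters all have the same number $n$ of pairs. By the pigeonhole principle there are at least $N_1^{-k}(s/\sigma)^{k/2}$ moves. The \emph{result} of a move is $\omega'=\omega^\alpha$, where $\alpha$ is the set of red points in the $k$ clusters. We have $|\alpha|\le2kN_1$ and $\alpha\subset\omega_\sigma$. Hence $\omega'\in A$ by Fact~\ref{fact:A}(c), and $\omega'_\sigma$ occupies the same locations as $\omega_\sigma$.

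\begin{step}\label{step:survive}
Each of the $k$ clusters contains a point of $\omega'_{\eta s}$, and
\[
|\omega'_{\eta s}\cap B(z,s/2)|\le N_0+(2k+1)N_1.
\]
\end{step}

Let $\partial$ be the set of pairs that lie in one of the $k$ rims but in none of the $k$ clusters. By Step~\ref{step:cluster}(b), these pairs have at most $n$ points in total. Delete them from $\omega'$ to get $\omega''$.

Remove from $\M_{\eta s}(\omega)$ the pairs of $\partial$ and of the clusters. We claim that what remains is an $\eta s$-stable matching of $\omega''$. A violation would have to involve a cluster point, which is now blue, and a red point $y$ of $\omega''$. By Step~\ref{step:cluster}(c), any such $y$ has been recolored or deleted. This proves the claim.

Thus $\omega''_{\eta s}$ consists of $\omega_{\eta s}$ and all of the cluster points. By Lemma~\ref{lem:one}, putting back the points of $\partial$ changes this set in at most $n$ places. Each cluster has $2n$ points, so at least one of them stays alive. The displayed bound follows from \eqref{eq:N0}.

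\begin{step}\label{step:decode}
Any configuration $\omega'$ is the result of at most $C(d)$ choices of $\omega\in A\cap G(z,s,\sigma)$ and a move.
\end{step}

We first bound the number of points $w\in\omega_\sigma\cap B(g,3R\sigma)$ for a peak $g$ of class $\sigma$. At most $N_0$ of them are in $\omega_{\eta s}$. Any other $w$ belongs to a pair shorter than $\eta s$, and this pair contains a red point $y\in\omega_\sigma\cap B(z,s)$ with $|y-w|\le\ell(y)$. By \eqref{eq:reach} and $R\ge7$, we get $|y-g|<4R\sigma$. Lemma~\ref{lem:pack} now gives
\[
|\omega_\sigma\cap B(g,3R\sigma)|\le N_2:=N_0+2(12R)^d.
\]

Suppose that $\omega'$ results from the move $(g_1,\dots,g_k)$. By Step~\ref{step:survive}, there is a point $x_i\in\omega'_{\eta s}\cap B(z,s/2)$ in the cluster of $g_i$. The set $\omega'_\sigma\cap B(x_i,2R\sigma)$ contains $g_i$ and its whole cluster, and it has at most $N_2$ points. So $\omega$ and the move are specified by choosing, for each $i$, the point $x_i$, the point $g_i$ in this set, and the subset of this set that was recolored. The number of choices is at most
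\[
C(d):=\big((N_0+(2k+1)N_1)\,N_2\,2^{N_2}\big)^k.
\]

\medskip

To finish, let $f(\omega',\alpha)$ count the choices in Step~\ref{step:decode} that have recolored set $\alpha$. Then $\sum_\alpha f(\omega',\alpha)$ is at most $C(d)$, and it vanishes for $\omega'\notin A$. By \eqref{eq:recolor},
\[
N_1^{-k}(s/\sigma)^{k/2}\,\P(A\cap G(z,s,\sigma))
\le\E\sum_{\alpha\subset\Pi\text{ red}}f(\Pi^\alpha,\alpha)
\le p^{-2kN_1}C(d)\,\P(A).
\]
Since $k/2=q+1$, the lemma follows.
\end{proof}

\subsection{Combining the scales}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
There is $c_0=c_0(d,p)>0$ such that, for large $s$, a given ball of radius $s/8$ contains at least $c_0s^d$ red points of $\Pi_1$, except with probability $e^{-c_0s^d}$. To see this, pack the ball with order $s^d$ disjoint balls of radius $2$. Independently and with a fixed positive probability, each of these contains exactly one point, which is red and within distance $1$ of the center. Such a point is alive at time $1$, so the Chernoff bound applies.

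Choose $\eta$ to be a negative power of two such that
\[
\eta\le\frac1{100R},\qquad 4(6R)^d\eta^{1/2}\le c_0,\qquad 2C_1\eta\le256^{-q}.
\]
Let $C_2$ be the constant in Lemma~\ref{lem:hole} when the ratio of the radii is $120/\eta$, and put $L=(256/\eta)^qC_2$.

For $s=2^{j-8}$ and integers $i\ge0$ with $2^i\le\eta s$, define
\[
H(i,j)=
\begin{cases}
G(10se_1,s,2^i)\cup G(30se_1,s,2^i)&\text{if }2^i<\eta s,\\
E_{2^j}\cap\{V(\eta s,120s)>L\}&\text{if }2^i=\eta s.
\end{cases}
\]
Here $2^j=256s$ and $j-i\ge8$. Fact~\ref{fact:A}(b) shows that $H(i,j)\in\A_{2^j}$. Moreover,
\begin{equation}\label{eq:H}
\P(A\cap H(i,j))\le2^{-q(j-i)}\,\P(A)\qquad\text{for all }A\in\A_{2^i}.
\end{equation}
In the first case this follows from Lemma~\ref{lem:void} and $2^i/s<\eta$. In the second it follows from Lemma~\ref{lem:hole} and Markov's inequality.

Let $D$ be the event that, for every $j\in(J/2,J]$, both $B(10se_1,s/8)$ and $B(30se_1,s/8)$ contain at least $c_0s^d$ red points of $\Pi_1$. These values of $s$ are at least $\sqrt t/256$. So for large $J$ we have $\eta s\ge1$ and $\P(D^c)\le t^{-d-2}$. On $E_t\cap D$, Lemma~\ref{lem:peaks} shows that whenever $j\in(J/2,J]$ is not good, $H(i,j)$ occurs for some $i$.

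On $E_t\cap D$, define $J=j_0>j_1>\dots>j_n\ge0$ as follows. Stop at the first $n$ with $j_n\le J/2$. Before that, let $j_{l+1}=j_l-1$ if $j_l$ is good. Otherwise let $j_{l+1}$ be the largest $i$ for which $H(i,j_l)$ occurs, and call the step \emph{long}. The long steps are exactly those of length greater than one. If fewer than $J/4$ scales in $(J/2,J]$ are good, then the long steps have total length at least $J/4$.

Fix a sequence whose long steps have total length at least $J/4$. Put $A_n=E_{2^{j_n}}$ and, for $l=n-1,\dots,0$,
\[
A_l=
\begin{cases}
A_{l+1}\cap H(j_{l+1},j_l)&\text{if the step from $j_l$ is long},\\
A_{l+1}\cap E_{2^{j_l}}&\text{otherwise}.
\end{cases}
\]
The event that the construction yields this sequence is contained in $A_0$. By Fact~\ref{fact:A}(a), $A_l\in\A_{2^{j_l}}$ for each $l$. Applying \eqref{eq:H} at each long step gives
\[
\P(A_0)\le2^{-qJ/4}=t^{-d-3}.
\]
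A sequence is determined by a subset of $\{0,\dots,J-1\}$, so there are at most $t$ of them. Summing over sequences and adding $\P(D^c)$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\eta$ and $L$ as in Proposition~\ref{prop:good}. Each good scale yields a separate contribution to $F_t$.

\begin{proposition}\label{prop:gain}
For all large integers $J$, with $t=2^J$,
\[
\P(F_t)\ge\frac{pe^{-L}}4\,J\,\big(\P(E_t)-2t^{-d-2}\big).
\]
\end{proposition}

\begin{proof}
For $j\in(J/2,J]$ and $s=2^{j-8}$, let $S_j$ be the event that there is exactly one suitor in $B_t$, that it is blue, and that it lies in $B(10se_1,s)$. These balls are disjoint for different $j$, so the $S_j$ are disjoint subsets of $F_t$. We will show that
\begin{equation}\label{eq:mark}
\P(E_t\cap\{j\text{ is good}\})\le p^{-1}e^L\,\P(S_j).
\end{equation}
Summing over $j$ and applying Proposition~\ref{prop:good} then gives the result.

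Let $\omega\in E_t$, and suppose that $j$ is good. Choose red points $g\in\omega_{\eta s}\cap B(10se_1,s)$ and $h\in\omega_{\eta s}\cap B(30se_1,s)$. Then
\begin{equation}\label{eq:gh}
|g|<11s<18s<|g-h|<22s<29s<|h|<31s.
\end{equation}
Because $E_t$ holds, the points of $\omega_{\eta s}\cap B_{60s}$ are all matched, their partners lie in $B_{120s}$, and $\omega_{\eta s}\cap B_{\eta s}=\emptyset$. Let $\xi$ consist of these points and their partners, with $g$ and $h$ left out. Then
\begin{equation}\label{eq:xi}
\xi\subset W_{\eta s}\cap(B_{120s}\setminus B_{\eta s}).
\end{equation}
Form $\omega'$ by deleting $\xi$ and recoloring $g$ blue.

We claim that the stable matching of $\omega'$ consists of $\{g,h\}$ and the old pairs that avoid $\xi\cup\{g,h\}$. The points of $\omega'$ other than $g$ and $h$ keep their lifetimes in this matching. So a violation of stability must involve some $x\in\{g,h\}$ and some $y\in\omega'\setminus\{g,h\}$ with $|x-y|<\min\{\ell(y),|g-h|\}$. By \eqref{eq:gh}, $y\in B_{60s}$. Since $y$ was not deleted, $\ell(y)<\eta s$. But $x$ was red and alive at time $\eta s$ in $\omega$, so $x$ and $y$ already violated stability in $\omega$. This proves the claim.

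By \eqref{eq:gh}, $g$ is a suitor in $\omega'$ and $h$ is not. Hence $\omega'\in S_j$. Also $\M_{\eta s}$ is the same for $\omega'$ as for $\omega$, and therefore so is $W_{\eta s}$.

Let $f(\omega',\xi,g)$ indicate that $\omega'\in S_j$, that $g$ is its suitor in $B_t$, and that $V(\eta s,120s)\le L$ and \eqref{eq:xi} hold for $\omega'$. By \eqref{eq:mecke} and \eqref{eq:recolor},
\begin{align*}
\P(E_t\cap\{j\text{ is good}\})
&\le\E\sum_{\xi\subset\Pi}\ \sum_{g\in\Pi\setminus\xi\text{ red}}f\big((\Pi\setminus\xi)^{\{g\}},\xi,g\big)\\
&\le p^{-1}\sum_{n\ge0}\frac1{n!}\,\E\sum_{g\in\Pi\text{ blue}}\int f(\Pi,\{x_1,\dots,x_n\},g)\,\nu(dx_1)\cdots\nu(dx_n)\\
&\le p^{-1}\sum_{n\ge0}\frac{L^n}{n!}\,\P(S_j).
\end{align*}
The last line holds because only one $g$ contributes, and each $x_i$ is confined to a set of volume at most $L$. This is \eqref{eq:mark}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
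Suppose first that $\P(E_t)\ge t^{-d-1}$ for infinitely many $t=2^J$. By Proposition~\ref{prop:gain}, $\P(F_t)/\P(E_t)\to\infty$ along these values. Then \eqref{eq:palm} gives some $t$ with $\beta(t)>\rho(t)$, and Proposition~\ref{prop:mtp} gives $\theta>0$.

Otherwise, since $\P(E_t)$ is nonincreasing in $t$, we have $\int_{\R^d}\P(E_{|x|})\,dx<\infty$. By the Mecke formula and \eqref{eq:palm}, the expected number of red suitors is
\[
(1-p)\int_{\R^d}\P(X>|x|)\,dx<\infty.
\]
So almost surely there are finitely many. Deleting them and their partners leaves all other lifetimes unchanged, by Fact~\ref{fact:basic}(b). Thus almost surely $\Pi\setminus\xi\in F_\infty$ for some finite $\xi$. If $\P(F_\infty)$ were zero, then \eqref{eq:mecke} would show that almost surely there is no such $\xi$. Hence $\theta=p\P(F_\infty)>0$ in this case as well.

The last assertion of the theorem follows from the ergodicity of $\Pi$.
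\end{proof}

\section{Tails and corollaries}\label{sec:tail}

We now use the analogue of the count of blockades minus moving particles from \cite{JL,BJLRR,JORR}. Lemma~\ref{lem:pack} gives $\rho(u)\to0$ as $u\to\infty$, while $\beta(u)\ge\theta>0$. So we may fix $u\ge1$ with $\beta(u)>\rho(u)$.

For a cube $Q$, let $Z(Q)$ be the number of blue points minus the number of red points in $\Pi_u\cap Q$. Let $Z^*(Q)$ be the same quantity computed from the stable matching of $\Pi\cap Q$ alone. Let $N(Q)$ count the points of $\Pi\cap Q$ within distance $u$ of the complement of $Q$. Set $Y(Q)=Z^*(Q)-N(Q)$. This depends only on $\Pi\cap Q$, and $|Y(Q)|\le2|\Pi\cap Q|$.

\begin{lemma}\label{lem:block}
We have $Y(Q)\le Z(Q)$. If the side length $K$ of $Q$ is large enough, then $\E Y(Q)>0$.
\end{lemma}

\begin{proof}
Remove from $\Pi\cap Q$ the points that $\M_u$ matches to points outside $Q$. There are at most $N(Q)$ of them. By Fact~\ref{fact:basic}(b), the points alive at time $u$ in the resulting configuration are exactly those of $\Pi_u\cap Q$. Restoring the removed points and applying Lemma~\ref{lem:one} gives $|Z(Q)-Z^*(Q)|\le N(Q)$. Hence $Y(Q)\le Z(Q)$, and
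\[
\E Y(Q)\ge\E Z(Q)-2\E N(Q)\ge(\beta(u)-\rho(u))K^d-4duK^{d-1}.\qedhere
\]
\end{proof}

Fix such a $K$, and write $\mu=\E Y(Q)>0$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Recall that $\P(X\ge t)=\P(E_t)$. The lower bound holds because $E_t$ occurs whenever $B_t$ contains no points.

For the upper bound we may take $t$ large. Let $n=\lfloor t/(K\sqrt d)\rfloor$, and let $\Lambda\subset B_t$ be a cube centered at the origin that is made of $n^d$ disjoint cubes of side $K$. By Lemma~\ref{lem:block}, $Z(\Lambda)$ is at least a sum of $n^d$ independent copies of $Y(Q)$. These have all exponential moments, so for some $c>0$,
\begin{equation}\label{eq:cramer}
\P\big(Z(\Lambda)\le\mu n^d/2\big)\le e^{-cn^d}.
\end{equation}

On $E_t$, each blue point of $\Pi_u\cap\Lambda$ is matched to a red point of $\Pi_u$ at distance less than $t$. So $Z(\Lambda)$ is at most the number of red points outside $\Lambda$ that have a partner in $\Lambda$ and a lifetime in $[1,t)$. Those with lifetime in $[\sigma,2\sigma)$ are at distance at least $\sigma$ from each other, and lie within $2\sigma$ of the boundary of $\Lambda$. For $1\le\sigma\le t$ there are thus at most $C(t/\sigma)^{d-1}$ of them. Summing over powers of two gives
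\[
Z(\Lambda)\le Ct^{d-1}(1+\log_2t)\le\mu n^d/2
\]
on $E_t$, for large $t$. The result now follows from \eqref{eq:cramer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frogs}]
We use the matching strategy of \cite{DHM}. Alice places the first frog on an unmatched point, which exists by Theorem~\ref{thm:main}. She maintains the following property. After each of Bob's turns, the frog he did not touch is at a point $x$, the other is at a point $y$, and $|x-y|<\ell(x)$. This is true after his first turn.

Since $x$ and $y$ are compatible and are not partners, stability gives $\ell(y)<|x-y|$. So Alice can move the frog at $x$ to the partner of $y$. The frogs then sit on a matched pair, and any move by Bob restores the property. Alice therefore always has a move. The game ends, because its positions are pairs of decreasing length, each sharing a point with the next (see the proof of Fact~\ref{fact:basic}).
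\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Call color $1$ blue and all other colors red, and keep $u$ and $K$ as above. The proofs of Fact~\ref{fact:basic}(a) and (b), Lemma~\ref{lem:one}, Proposition~\ref{prop:mtp}, and the inequality $Y(Q)\le Z(Q)$ apply unchanged to the symmetric rule.

The two rules give the same value of $Y(Q)$ unless two points of $Q$ share one of the colors $2,\dots,n$. This has probability at most $K^{2d}\sum_{i\ge2}p_i^2\le K^{2d}\delta$. Under either rule $|Y(Q)|\le2|\Pi\cap Q|$. By the Cauchy--Schwarz inequality, $\E Y(Q)$ is therefore still positive under the symmetric rule when $\delta$ is small. Then $\E Z(Q)>0$, and Proposition~\ref{prop:mtp} gives a positive density of unmatched points of color $1$.
\end{proof}

\end{document}
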